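\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathrm X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\RCD}{\mathsf{RCD}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{The HWI inequality with the Lichnerowicz constant}
\author{Claude}
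\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the curvature-dimension condition with parameters $\kappa\ge0$ and $N<\infty$, the constant $\kappa$ in the HWI inequality can be replaced by $\kappa+\lambda/N$, where $\lambda$ is the spectral gap. In particular it can be replaced by $\kappa N/(N-1)$, which is optimal. On weighted manifolds with $N\ge2$ this holds between two arbitrary measures, and the argument gives a mass transport proof of the sharp logarithmic Sobolev inequality. When one of the measures is the reference measure, it holds on all compact $\RCD^*(\kappa,N)$ spaces with $N>1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The HWI inequality of Otto and Villani \cite{OV} bounds the relative entropy $H$ in terms of the Wasserstein distance $W$ and the Fisher information $I$. If the curvature of the reference measure is at least $\kappa$, it reads $H\le W\sqrt I-\kappa W^2/2$. It has been proved again by semigroups \cite{BGL}, by transport maps \cite{C02} and on metric measure spaces \cite{LV09}. Gentil, L\'eonard, Ripani and Tamanini \cite{GLRT} used entropic interpolations to prove its form for two arbitrary measures, called HWI$^*$, on weighted manifolds satisfying the curvature-dimension condition $CD(\kappa,N)$.

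For $\kappa>0$ and finite $N$, the usual consequences of this inequality are not sharp. The logarithmic Sobolev and Talagrand inequalities hold with the Lichnerowicz constant $\kappa N/(N-1)$, see \cite{BE,OV,CM}, whereas HWI gives $\kappa$. Dimensional HWI inequalities are known, see \cite[Chapter 20]{V} and \cite{EKS,BGG}. For instance, Erbar, Kuwada and Sturm \cite{EKS} proved
\[
e^{H/N}\le\cos\big(\sqrt{\kappa/N}\,W\big)+\sin\big(\sqrt{\kappa/N}\,W\big)\sqrt{I/(\kappa N)}.
\]
When $H$, $W^2$ and $I$ are small and comparable, this reduces at leading order to the classical inequality, still with the constant $\kappa$. Even the problem of reaching the sharp logarithmic Sobolev inequality by mass transport was left open, see \cite[Chapter 21]{V} and the introduction of \cite{C14}.

In this article we prove the HWI and HWI$^*$ inequalities with the Lichnerowicz constant. The usual transport proof integrates the Laplacian of the Kantorovich potential against the density $f$. We integrate against another function $U$, at the price of $N$ times a relative entropy of $f$ with respect to $U$. If $U$ is slightly flatter than $f$, the Poincar\'e inequality shows that the saving in Fisher information exceeds this price. To control the resulting error terms we also replace the gradient of the potential by a bounded vector field with the same direction. Such nonlinear fields were used by Cordero-Erausquin \cite{C14}, following a suggestion of Schmuckenschl\"ager, to obtain a transport inequality containing the sharp spectral gap. On nonsmooth spaces we use a different argument, based on the heat flow.

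The results are stated in Section \ref{s:statement}. Section \ref{s:tools} prepares the tools. The smooth case is proved in Section \ref{s:smooth} and the nonsmooth one in Section \ref{s:rcd}. Section \ref{s:final} comments on the scope of the method.

\section{Statement of the sharp HWI inequality}\label{s:statement}

\subsection*{Setting}
Let $\kappa\ge0$ and $1<N<\infty$. The space $(\X,\sfd,\mm)$ is compact and not a point, and $\mm$ is a probability measure with full support. We consider two frameworks.
\begin{enumerate}[(a)]
\item $\X$ is a connected $n$-dimensional Riemannian manifold without boundary, $\mm=e^{-V}\mathrm{Vol}$ with $V$ smooth, $N\ge\max\{n,2\}$ and
\begin{equation}\label{e:cd}
\Ric+\Hess V-\frac{\mathrm dV\otimes\mathrm dV}{N-n}\ge\kappa .
\end{equation}
If $N=n$, then $V$ is constant and the last term on the left is omitted.
\item $(\X,\sfd,\mm)$ is an $\RCD^*(\kappa,N)$ space, see \cite{EKS}.
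\end{enumerate}
Setting (a) is a particular case of Setting (b). We write $L$ for the Laplacian of the space, so that $L=\Delta-\nabla V\cdot\nabla$ in Setting (a).

\subsection*{Entropy, transport cost and Fisher information}
Let $\cP(\X)$ be the set of Borel probability measures and $W_2$ the quadratic Wasserstein distance. For $\nu=f\mm\in\cP(\X)$ put
\[
H(\nu):=\int f\log f\dd\mm,\qquad I(\nu):=4\int|\nabla\sqrt f|^2\dd\mm .
\]
Both are infinite if $\nu$ has no density, and $I(\nu)=\infty$ if $\sqrt f\notin W^{1,2}$.

\subsection*{Spectral gap}
Let $\lambda>0$ be the first nonzero eigenvalue of $-L$. Our constant is
\[
\rho:=\kappa+\frac\lambda N .
\]
The Lichnerowicz inequality $\lambda\ge\kappa N/(N-1)$, valid in Setting (b) by \cite{EKS}, gives
\begin{equation}\label{e:lich}
\frac{\kappa N}{N-1}\le\rho\le\lambda .
\end{equation}

\begin{proposition}[HWI$^*$ inequality]\label{p:smooth}
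In Setting (a), all $\mu_0,\mu_1\in\cP(\X)$ with $H(\mu_0)<\infty$ and $I(\mu_1)<\infty$ satisfy
\begin{equation}\label{e:star}
H(\mu_1)-H(\mu_0)\le W_2(\mu_0,\mu_1)\sqrt{I(\mu_1)}-\frac\rho2\,W_2^2(\mu_0,\mu_1).
\end{equation}
\end{proposition}

For $\mu_0=\mm$, neither smoothness nor the bound $N\ge2$ is needed.

\begin{proposition}[HWI inequality]\label{p:rcd}
In Setting (b), every $\nu\in\cP(\X)$ with $I(\nu)<\infty$ satisfies
\begin{equation}\label{e:hwi}
H(\nu)\le W_2(\nu,\mm)\sqrt{I(\nu)}-\frac\rho2\,W_2^2(\nu,\mm).
\end{equation}
\end{proposition}

These two results determine the best constant depending only on $\kappa$ and $N$.

\begin{theorem}\label{t:main}
Let $\kappa>0$ and $1<N<\infty$.
\begin{enumerate}[(i)]
\item Inequality \eqref{e:star} in Setting (a), and inequality \eqref{e:hwi} in Setting (b), hold with $\kappa N/(N-1)$ in place of $\rho$.
\item No larger constant is valid in \eqref{e:hwi} for all spaces of Setting (b). If $N$ is an integer, no larger constant is valid in \eqref{e:star} or \eqref{e:hwi} on the round $N$-sphere with Ricci curvature $\kappa$.
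\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from the propositions and \eqref{e:lich}. If \eqref{e:hwi} holds with a constant $c>0$, maximizing in $W_2$ gives $H\le I/(2c)$, and linearizing at $\mm$ gives $c\le\lambda$. Now $\lambda=\kappa N/(N-1)$ on the sphere. For real $N>1$ the same is true on a rescaling of $[0,\pi]$ with density proportional to $\sin^{N-1}$, which is an $\RCD^*(\kappa,N)$ space.
\end{proof}

\begin{remarks}\
\begin{enumerate}[(i)]
\item For complete manifolds, compactness follows from \eqref{e:cd} and $\mm(\X)=1$: use the Bonnet--Myers theorem if $\kappa>0$ and the Calabi--Yau volume estimate if $\kappa=0$. Moreover $\kappa>0$ forces $n\ge2$, so the condition $N\ge2$ is then automatic.
\item One always has $\rho>\kappa$. For example, flat tori satisfy HWI$^*$ with a positive constant. On the circle, letting $N\downarrow1$ in \eqref{e:hwi} gives the optimal constant $\lambda$.
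\item On the sphere the entropy is displacement $\kappa$-convex and no better \cite{vRS}. Hence \eqref{e:star} does not come from an improved convexity constant.
\end{enumerate}
\end{remarks}

\section{Transport maps and heat flow}\label{s:tools}

Throughout the paper
\[
\psi(z):=z-1-\log z\ge0,\qquad z>0 .
\]
We shall use the classical bounds
\begin{equation}\label{e:trig}
\frac{\sin\alpha}{\alpha}\le e^{-\alpha^2/6},\qquad\alpha\cot\alpha\le1-\frac{\alpha^2}3,\qquad0\le\alpha<\pi .
\end{equation}
Quotients of this kind are extended by continuity at $0$.

\subsection*{The optimal map}
Here we work in Setting (a). Let $\mu_1=f\mm$ with $f$ smooth and positive, and let $\mu_0=f_0\mm$ have finite entropy. The following facts are proved in \cite{CMS01,CMS06}, see also \cite[Chapters 10, 11 and 14]{V}.

The optimal map from $\mu_1$ to $\mu_0$ is $T=\exp(\nabla\theta)$, with $\theta$ Lipschitz and semiconvex. At almost every $x$, the function $\theta$ has an Alexandrov Hessian. Consider the matrix $A(s)$ of Jacobi fields along $\gamma_s=\exp_x(s\nabla\theta)$, in a parallel orthonormal frame, with $A(0)=\mathrm{Id}$ and $A'(0)=\Hess\theta$. For almost every $x$,
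\[
J(s):=e^{V(x)-V(\gamma_s)}\det A(s)>0\quad(0\le s\le1),\qquad f(x)=f_0(T(x))\,J(1).
\]
In particular, with $r:=|\nabla\theta|$,
\begin{equation}\label{e:HW}
H(\mu_1)-H(\mu_0)=\int\log J(1)\dd\mu_1,\qquad W_2^2(\mu_0,\mu_1)=\int r^2\dd\mu_1 .
\end{equation}
Write $\nabla\theta=r\mathbf e$ with $|\mathbf e|=1$, the choice being arbitrary if $r=0$. Using the Alexandrov Hessian, set
\[
p:=\Hess\theta(\mathbf e,\mathbf e),\qquad q:=\frac{L\theta-p}{N-1},\qquad\alpha:=r\sqrt{\frac\kappa{N-1}} .
\]
The first lemma is the standard Jacobian estimate in which the direction of motion is treated separately, as in \cite{St} and \cite[Chapter 14]{V}.

\begin{lemma}\label{l:jac}
Almost everywhere, $1+p>0$, $1+q-\alpha^2/3>0$ and
\[
\log J(1)\le\log(1+p)+(N-1)\log\Big(1+q-\frac{\alpha^2}3\Big)-\frac{\kappa r^2}6 .
\]
\end{lemma}

\begin{proof}
Take $\mathbf e$ as the first vector of the frame. The matrix $Q=A'A^{-1}$ is symmetric, and the Jacobi equation gives
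\[
Q_{11}'=-\sum_jQ_{1j}^2,\qquad(\tr Q)'=-\sum_{i,j}Q_{ij}^2-\Ric(\dot\gamma,\dot\gamma).
\]
Thus $\ell(s):=\exp\int_0^sQ_{11}$ is concave, so $0<\ell(1)\le1+p$. The function $y:=\log(J/\ell)$ has derivative $y'=\sum_{i\ge2}Q_{ii}-\langle\nabla V,\dot\gamma\rangle$. By \eqref{e:cd} and the Cauchy--Schwarz inequality,
\[
y''\le-\sum_{i\ge2}Q_{ii}^2-(\Ric+\Hess V)(\dot\gamma,\dot\gamma)\le-\frac{(y')^2}{N-1}-\kappa r^2 .
\]
So the positive function $w=e^{y/(N-1)}$ satisfies $w''+\alpha^2w\le0$ on $[0,1]$, with $w(0)=1$ and $w'(0)=q$. Sturm comparison gives $\alpha<\pi$ and
\[
0<w(1)\le\frac{\sin\alpha}\alpha\,(q+\alpha\cot\alpha).
\]
Since $J=\ell w^{N-1}$, the claims follow from \eqref{e:trig}.
\end{proof}

For $b>0$ let $\xi(r):=\tanh(br)/b$, and let $\xi(r):=r$ for $b=0$. Then $0\le\xi\le r$ and
\begin{equation}\label{e:tanh}
e^{-b^2r^2}\le\xi'=1-b^2\xi^2,\qquad e^{-b^2r^2/3}\le\frac\xi r\le1-\frac{b^2\xi^2}3 .
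\end{equation}
The first inequality is $\cosh z\le e^{z^2/2}$. The second follows by averaging the first over $[0,r]$ and using Jensen's inequality. The third follows from
\[
\frac r\xi=\sum_{k\ge0}\frac{(b\xi)^{2k}}{2k+1}\ge\sum_{k\ge0}\frac{(b\xi)^{2k}}{3^k}.
\]
We next integrate by parts the vector field $\xi(r)\mathbf e$, in the manner of \cite{C14}.

\begin{lemma}\label{l:ipp}
For every smooth $U\ge0$,
\[
\int U\Big(\xi'(r)\,p+(N-1)\frac{\xi(r)}r\,q\Big)\dd\mm\le\int|\nabla U|\,\xi(r)\dd\mm .
\]
\end{lemma}

\begin{proof}
If $\theta$ is smooth, then $Y=\frac{\xi(r)}r\nabla\theta$ is a smooth vector field, and the bracket equals
\begin{equation}\label{e:div}
\dv_\mm Y=\xi'\,\Hess\theta(\mathbf e,\mathbf e)+\frac\xi r\Big(\tr_{\mathbf e^\perp}\Hess\theta-\langle\nabla V,\nabla\theta\rangle\Big).
\end{equation}
The claim then follows from the divergence theorem.

In general, mollify $\theta$ in finitely many charts and glue by a partition of unity. This gives smooth functions $\theta_k$ whose gradients are uniformly bounded and whose Hessians are uniformly bounded below. Their gradients converge almost everywhere to $\nabla\theta$. Their Hessians converge almost everywhere to the Alexandrov Hessian, because mollifications of a measure converge almost everywhere to the density of its absolutely continuous part. As $\xi'$ and $\xi/r$ lie in $[0,1]$, the expressions \eqref{e:div} for $\theta_k$ are uniformly bounded below. Apply Fatou's lemma on the left and dominated convergence on the right.
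\end{proof}

\subsection*{The heat flow}
We now work in Setting (b). Let $\cA$ be the set of Lipschitz functions $h$ in the domain of $L$ with $Lh\in W^{1,2}\cap L^\infty$. For such functions $|\nabla h|^2\in W^{1,2}$ by \cite{Sa}, so $\cA$ is stable under composition with smooth functions. The Bochner inequality \cite{EKS} states that, for $h,\phi\in\cA$ with $\phi\ge0$,
\begin{equation}\label{e:boch}
\int\Big(\frac12|\nabla h|^2L\phi-\phi\langle\nabla h,\nabla Lh\rangle\Big)\dd\mm\ge\int\phi\Big(\kappa|\nabla h|^2+\frac{(Lh)^2}N\Big)\dd\mm .
\end{equation}
We call $\nu\in\cP(\X)$ \emph{regular} if $\nu=e^v\mm$ with $v\in\cA$. We then write $P:=|\nabla v|^2$, so that $I(\nu)=\int P\dd\nu$, and we set
\[
G(\nu):=\int\Big((Lv)^2+\frac32PLv+\frac12P^2\Big)\dd\nu .
\]

Let $\nu_t=f_t\mm$ be the heat flow $\partial_tf_t=Lf_t$ started from any $\nu\in\cP(\X)$. We use the following standard properties \cite{AGS1,AGS2,JLZ}. For $t>0$ the measure $\nu_t$ is regular, and $t\mapsto f_t$ is $C^1$ with values in $W^{1,2}\cap L^\infty$. As $t\to\infty$, $f_t\to1$ in this space. The curve $(\nu_t)$ is $W_2$-continuous on $[0,\infty)$ and has metric speed $\sqrt{I(\nu_t)}$, and $I(\nu_t)\le I(\nu)$. Finally, since $\kappa\ge0$,
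\begin{equation}\label{e:evi}
W_2^2(\nu_t,\mu)-W_2^2(\nu,\mu)\le2t\big(H(\mu)-H(\nu_t)\big),\qquad\mu\in\cP(\X).
\end{equation}
Differentiation and integration by parts give, for $t>0$,
\begin{equation}\label{e:der}
\frac{\mathrm d}{\mathrm dt}H(\nu_t)=-I(\nu_t),\qquad\frac{\mathrm d}{\mathrm dt}I(\nu_t)=-2G(\nu_t).
\end{equation}

The next lemma follows the method of Bakry and \'Emery \cite{BE} and Rothaus \cite{R}. On manifolds, \eqref{e:ji} is due to Ji \cite{Ji}. We give the computation because we shall need a nonconstant $\chi$. Put
\[
\Lambda:=\rho+\frac{3(\lambda-\rho)}{N+2}=\frac{N(N-1)\kappa+(4N-1)\lambda}{N(N+2)}\ge\rho .
\]

\begin{lemma}\label{l:be}
Let $\nu=e^v\mm$ be regular, $I=I(\nu)$ and $G=G(\nu)$. For every smooth function $\chi=\chi(v)$,
\begin{align}
(N-1)G-N\kappa I&\ge\int\Big[\big((N+2)\chi-\tfrac32\big)PLv\notag\\
&\qquad\quad+\big(N\chi+N\chi'-(N-1)\chi^2-\tfrac12\big)P^2\Big]\dd\nu,\label{e:b1}\\
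G-\lambda I&\ge\int\Big[\tfrac12PLv+\tfrac14P^2\Big]\dd\nu,\label{e:b2}\\
G&\ge\Lambda I.\label{e:ji}
\end{align}
Moreover, every $\nu\in\cP(\X)$ satisfies
\begin{equation}\label{e:lsi}
\frac\Lambda2W_2^2(\nu,\mm)\le H(\nu)\le\frac{I(\nu)}{2\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\Phi$ with $\Phi'>0$ and $\Phi''/\Phi'=\chi$. Apply \eqref{e:boch} to $h=\Phi(v)$ and $\phi=e^v/\Phi'(v)^2$. We have
\[
Lh=\Phi'(Lv+\chi P),\qquad L\phi=\phi\Big[(1-2\chi)Lv+\big((1-2\chi)^2-2\chi'\big)P\Big].
\]
After integrating by parts the term containing $\nabla Lh$, we obtain
\[
\int\Big[(Lv)^2+\big(\tfrac32-\chi\big)PLv+\big(\tfrac12-\chi+\chi^2-\chi'\big)P^2\Big]\dd\nu\ge\kappa I+\frac1N\int(Lv+\chi P)^2\dd\nu .
\]
Multiplying by $N$ and rearranging gives \eqref{e:b1}.

The spectral theorem gives $\int(Le^{v/2})^2\dd\mm\ge\lambda\int|\nabla e^{v/2}|^2\dd\mm$. This reads $\int(Lv+P/2)^2\dd\nu\ge\lambda I$, which is \eqref{e:b2}.

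Take $\chi=-1/(2(N-1))$ in \eqref{e:b1} and add $(4N-1)/(N-1)$ times \eqref{e:b2}. The right-hand sides cancel and \eqref{e:ji} remains. Integrating \eqref{e:ji} along the heat flow gives $H\le I/(2\Lambda)$. As in \cite{OV}, it follows that $-\frac{\mathrm d}{\mathrm dt}\sqrt{2H(\nu_t)/\Lambda}$ is at least the metric speed of $\nu_t$. This gives the other half of \eqref{e:lsi}.
\end{proof}

\section{Proof of Proposition \ref{p:smooth}}\label{s:smooth}

In this section we work in Setting (a) and write $W:=W_2(\mu_0,\mu_1)$.

\subsection*{Auxiliary lemmas}
The main step is an HWI$^*$ inequality containing a free function $U$.

\begin{lemma}\label{l:free}
Let $\mu_1=f\mm$ with $f$ smooth and positive, and let $H(\mu_0)<\infty$. For every smooth $U>0$ and all constants $B\ge2\kappa/3$ and $B'>0$,
\[
H(\mu_1)-H(\mu_0)\le\frac12\int\frac{|\nabla U|^2}{BU+B'f}\dd\mm+N\int\psi\Big(\frac Uf\Big)\dd\mu_1+\frac{B+B'-\kappa}2\,W^2 .
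\]
\end{lemma}

\begin{proof}
Choose $b\ge0$ such that $B=\frac23\big((N+2)b^2+\kappa\big)$, and put $R=U/f$. Let $\dv Y$ denote the bracket in Lemma \ref{l:ipp}. Apply $\log z\le cz-1-\log c$ to the two logarithms on the right in Lemma \ref{l:jac}, with $c=R\xi'$ and $c=R\xi/r$ respectively. This gives
\begin{align*}
\log J(1)\le{}&R\dv Y+N\psi(R)+R\Big(\xi'+(N-1)\frac\xi r-N-\frac{\kappa r\xi}3\Big)\\
&-\log\Big(\xi'\,(\xi/r)^{N-1}\Big)-\frac{\kappa r^2}6 .
\end{align*}
By \eqref{e:tanh} and $\xi\le r$, the bracket on the first line is at most
\[
-\frac{(N+2)b^2+\kappa}3\,\xi^2=-\frac B2\,\xi^2 .
\]
Again by \eqref{e:tanh}, the second line is at most
\[
\Big(\frac{(N+2)b^2}3-\frac\kappa6\Big)r^2=\frac{B-\kappa}2\,r^2 .
\]
Add the nonnegative term $B'(r^2-\xi^2)/2$ and integrate against $\mu_1$. By \eqref{e:HW} and Lemma \ref{l:ipp},
\[
H(\mu_1)-H(\mu_0)\le\int\Big(|\nabla U|\xi-\frac{BU+B'f}2\,\xi^2\Big)\dd\mm+N\int\psi(R)\dd\mu_1+\frac{B+B'-\kappa}2\,W^2 .
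\]
It remains to maximize the first integrand with respect to $\xi$.
\end{proof}

We now choose $U$ to be a quadratic polynomial in $\sqrt f$.

\begin{lemma}\label{l:beta}
Let $H(\mu_0)<\infty$ and $I(\mu_1)<\infty$. For every $\beta\ge\beta_0:=\frac{2\kappa}3+\frac{4\lambda}{3N}$,
\[
H(\mu_1)-H(\mu_0)\le\frac{I(\mu_1)}{2\beta}+\frac{\beta-\rho}2\,W^2 .
\]
\end{lemma}

\begin{proof}
The heat flow is $W_2$-continuous and does not increase $I$, and $H$ is lower semicontinuous. So we may assume that $\mu_1=f\mm$ with $f$ smooth and positive. Put
\[
g:=\sqrt f,\qquad\varepsilon:=\frac\lambda{N\beta}\in\Big(0,\frac34\Big],\qquad\tau:=\varepsilon\Big(\int g\dd\mm-g\Big),
\]
and let $c_0:=1-\varepsilon$ and $c_1:=1-4\varepsilon/3$, so that $0\le c_1<c_0$. We apply Lemma \ref{l:free} with
\[
U:=g^2+2g\tau+\frac43\tau^2,\qquad B:=\beta c_1,\qquad B':=\beta(c_0-c_1).
\]
This is allowed because $U\ge g^2/4$ and $B=\beta-4\lambda/(3N)\ge2\kappa/3$. Note that $B+B'-\kappa=\beta-\rho$.

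For the gradient term, we have $\nabla U=2(c_0g+c_1\tau)\nabla g$ and
\[
(c_0g+c_1\tau)^2\le c_0\Big(c_0g^2+2c_1g\tau+\frac43c_1\tau^2\Big)=\frac{c_0}\beta\,(BU+B'f).
\]
Hence
\begin{equation}\label{e:first}
\frac12\int\frac{|\nabla U|^2}{BU+B'f}\dd\mm\le(1-\varepsilon)\frac{I(\mu_1)}{2\beta}.
\end{equation}

For the entropy term, write $U/f=R(\tau/g)$ with $R(z):=1+2z+\frac43z^2$. A direct computation gives
\[
\frac{\mathrm d}{\mathrm dz}\Big(2z^2-\psi(R(z))\Big)=\frac{16z^3}{9R(z)} .
\]
So $\psi(R(z))\le2z^2$ for all real $z$. The Poincar\'e inequality for $g$ then yields
\begin{equation}\label{e:second}
N\int\psi\Big(\frac Uf\Big)\dd\mu_1\le2N\int\tau^2\dd\mm\le\frac{2N\varepsilon^2}\lambda\int|\nabla g|^2\dd\mm=\varepsilon\,\frac{I(\mu_1)}{2\beta}.
\end{equation}
Adding \eqref{e:first} and \eqref{e:second} finishes the proof.
\end{proof}

\subsection*{Completion of the proof of Proposition \ref{p:smooth}}

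\begin{proof}[Proof of Proposition \ref{p:smooth}]
We first check that $\beta_0\le\Lambda$. Since $\beta_0-\rho=\frac13(\lambda/N-\kappa)$, this is clear if $\lambda/N\le\kappa$. Otherwise, using $N\ge2$ and $\kappa\ge0$,
\[
\Lambda-\rho=\frac3{N+2}\Big((N-1)\frac\lambda N-\kappa\Big)\ge\frac{3(N-1)}{N+2}\Big(\frac\lambda N-\kappa\Big)\ge\beta_0-\rho .
\]

We may assume $W>0$. Put $S:=\sqrt{I(\mu_1)}$. If $S\ge\Lambda W$, Lemma \ref{l:beta} applies with $\beta=S/W$ and gives \eqref{e:star}.

Suppose that $S<\Lambda W$. By \eqref{e:lsi} we have $W_2(\mu_1,\mm)\le S/\Lambda$, so $W_2(\mu_0,\mm)\ge W-S/\Lambda>0$. Using \eqref{e:lsi} for both measures,
\[
H(\mu_1)-H(\mu_0)\le\frac{S^2}{2\Lambda}-\frac\Lambda2\Big(W-\frac S\Lambda\Big)^2=WS-\frac\Lambda2W^2\le WS-\frac\rho2W^2 .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{p:rcd}}\label{s:rcd}

We now work in Setting (b), without Lemma \ref{l:ipp}. We shall show that the deficit in \eqref{e:hwi} cannot increase along the heat flow while it is negative.

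The statement is invariant under rescaling of the distance, so we assume $\lambda=N$. Then
\begin{equation}\label{e:norm}
0\le\kappa\le N-1,\qquad\rho=\kappa+1,\qquad\Lambda-\rho=\frac{3(N-\rho)}{N+2}\ge\frac{N-\rho}N .
\end{equation}
For a regular measure $\nu=e^v\mm$ we abbreviate $H=H(\nu)$, $I=I(\nu)$, $G=G(\nu)$ and $W=W_2(\nu,\mm)$, and we put
\[
D:=G-\rho I\ge0,\qquad u:=e^{v/N},\qquad\omega:=1-\frac\kappa2\,\frac{u-1}{u+2}.
\]

\subsection*{Auxiliary lemmas}
The first lemma is an interpolation inequality.

\begin{lemma}\label{l:interp}
For every regular $\nu$,
\[
\Big(\int\omega P\dd\nu\Big)^2\le2N^2\Big(\int\psi(u)\dd\nu\Big)\big(\rho I+(2N+10)D\big).
\]
\end{lemma}

\begin{proof}
Primes denote derivatives with respect to $v$. Define
\[
w:=u^{1/3},\qquad\zeta:=3N(w-1),\qquad h:=\frac{w^2+w+1}{w^3+2},\qquad j:=\frac{2+\kappa h}{6N}.
\]
Then $\zeta'-j\zeta=\omega$. Since $-\int\zeta Lv\dd\nu=\int(\zeta+\zeta')P\dd\nu$, we get
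\[
\int\omega P\dd\nu=-\int\zeta\,\big(Lv+(1+j)P\big)\dd\nu .
\]
The function $w\mapsto\psi(w^3)-\frac92(w-1)^2$ vanishes at $1$ and has derivative $3(w-1)^3/w$. Hence $\zeta^2\le2N^2\psi(u)$. Put $M:=2N+9$ and $a:=\frac12+2j$. By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{e:Z}
\int\big(Lv+(1+j)P\big)^2\dd\nu-G=\int\big[aPLv+(j^2+a)P^2\big]\dd\nu\le MD .
\end{equation}

We have $0<h\le1$, because $w^3-w^2-w+1=(w-1)^2(w+1)$. The numerator of $h$ is increasing in $v$, and its denominator has logarithmic derivative at most $1/N$. So $h'\ge-1/N$. By \eqref{e:norm},
\begin{equation}\label{e:ja}
0<j\le\frac13,\qquad0<a\le\frac76,\qquad a'\ge-\frac{N-1}{3N^2}.
\end{equation}
Add \eqref{e:b1}, with $\chi=(1+Na/M)/(N+2)$, to \eqref{e:b2}. The left-hand sides add up to $ND$. Multiplying by $M/N$ gives $MD\ge\int[aPLv+cP^2]\dd\nu$, where
\[
(N+2)^2c=\frac34NM+(N^2+2)a-\frac{N(N-1)}Ma^2+N(N+2)a'.
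\]
Now use \eqref{e:ja}, together with $N+2\le3N$ and $Na^2/M\le1$:
\begin{align*}
(N+2)^2(c-j^2-a)&\ge\frac34N(2N+9)-N^2-\frac76(4N+2)-2(N-1)\\
&=\frac{N^2}2+\frac N{12}-\frac13>0 .
\end{align*}
This proves \eqref{e:Z}.
\end{proof}

The second lemma collects first variation estimates of a standard kind, compare \cite[Chapter 20]{V} and \cite{LV07,EKS}.

\begin{lemma}\label{l:var}
Let $\nu$ be regular. There are an optimal coupling $\pi(\mathrm dx\,\mathrm dy)$ of $\nu$ and $\mm$ and a real number $\cJ$ such that, with $r=\sfd(x,y)$ and with $u$ and $|\nabla v|$ evaluated at $x$,
\begin{gather}
\cJ\ge H+\frac\kappa2W^2,\label{e:j1}\\
\int\Big(N(u-1)+\frac\kappa6(u+2)r^2\Big)\dd\pi\le\cJ\le\int|\nabla v|\,r\dd\pi,\label{e:j2}\\
\limsup_{t\downarrow0}\frac{W_2^2(\nu_t,\mm)-W^2}{2t}\le-\cJ.\label{e:j3}
\end{gather}
\end{lemma}

\begin{proof}
By \cite{RS,EKS} there is a unique optimal plan $\Pi$ on geodesics from $\nu$ to $\mm$, and the entropy is $\kappa$-convex along its marginals $\eta_s=k_s\mm$. Moreover, for each $s\in(0,1)$ and $\Pi$-almost every $\gamma$,
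\[
k_s(\gamma_s)^{-1/N}\ge\frac{\sigma_{1-s}}{u(\gamma_0)}+\sigma_s,\qquad\sigma_s:=\frac{\sin(s\alpha)}{\sin\alpha},\quad\alpha:=\sfd(\gamma_0,\gamma_1)\sqrt{\frac\kappa N}<\pi .
\]
Let $\pi$ be the law of $(\gamma_0,\gamma_1)$ and set
\[
\cJ:=\liminf_{s\downarrow0}\frac{H(\nu)-H(\eta_s)}s .
\]
Then \eqref{e:j1} follows from $\kappa$-convexity.

The pointwise inequality gives $H(\nu)-H(\eta_s)\ge N\int\log(\sigma_{1-s}+u\sigma_s)\dd\pi$. Since $\sigma_{1-s}\ge1-s$, Fatou's lemma applies after division by $s$, and
\[
\cJ\ge N\int\Big(u\frac\alpha{\sin\alpha}-\alpha\cot\alpha\Big)\dd\pi .
\]
With \eqref{e:trig}, this is at least the left-hand side of \eqref{e:j2}.

Next, $H(\eta_s)\ge\int v\dd\eta_s$ by Jensen's inequality, so $H(\nu)-H(\eta_s)\le\int(v(\gamma_0)-v(\gamma_s))\dd\Pi$. The function $v$ is Lipschitz, and its local Lipschitz constant equals $|\nabla v|$ almost everywhere \cite{Ch}. Dividing by $s$ and letting $s\downarrow0$ gives the upper bound in \eqref{e:j2}.

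Finally, for $0<s<1$,
\[
W_2^2(\nu_t,\mm)\le\frac1sW_2^2(\nu_t,\eta_s)+\frac1{1-s}W_2^2(\eta_s,\mm),
\]
with equality at $t=0$. By \eqref{e:evi}, the left-hand side of \eqref{e:j3} is therefore at most $(H(\eta_s)-H(\nu))/s$. Let $s\downarrow0$.
\end{proof}

\subsection*{Completion of the proof of Proposition \ref{p:rcd}}

\begin{proof}[Proof of Proposition \ref{p:rcd}]
Evaluate all the quantities above at $\nu_t$, $t>0$, and put
\[
S:=\sqrt I,\qquad F(t):=WS-\frac\rho2W^2-H .
\]
The function $F$ is locally Lipschitz on $(0,\infty)$ and tends to $0$ at infinity. We claim that $F'(t)\le0$ for almost every $t$ such that $F(t)<0$. Granted this, $F(t_0)<0$ would imply $F\le F(t_0)$ on $[t_0,\infty)$, which is impossible. So $F\ge0$, and \eqref{e:hwi} follows as $t\downarrow0$ from $I(\nu_t)\le I(\nu)$ and the lower semicontinuity of $H$.

To prove the claim, fix a time at which $F<0$ and $W$ is differentiable. Then $W>0$. Set
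\[
\beta:=\frac SW,\qquad A:=\beta-\rho,\qquad E:=WS-\cJ .
\]
We have $A\ge0$ by \eqref{e:lsi}, and $E\ge0$ by \eqref{e:j2}. By \eqref{e:der} and \eqref{e:j3},
\[
F'=(W'+S)(S-\rho W)+W(S'+\rho S)\le AE-\frac D\beta .
\]
So we must show that $D/\beta\ge AE$. Note that \eqref{e:j1} gives $F\ge E-W^2/2$, hence
\begin{equation}\label{e:E}
E<\frac{W^2}2 .
\end{equation}

\emph{Case 1: $A/\beta\le2(N-\rho)/N$.} By \eqref{e:ji}, \eqref{e:norm} and \eqref{e:E},
\[
\frac D\beta\ge(\Lambda-\rho)\beta W^2\ge\frac{N-\rho}N\,\beta W^2\ge\frac{AW^2}2\ge AE .
\]

\emph{Case 2: $A/\beta>2(N-\rho)/N$.} Since $A/\beta=1-\rho/\beta$, we have $\beta>N$. Then $A>2(N-\rho)$, and so
\begin{equation}\label{e:A}
0<A<2(\beta-N).
\end{equation}
As $H=N\int\log u\dd\nu$, the lower bound in \eqref{e:j2} gives
\begin{equation}\label{e:F1}
F\ge E+N\int\psi(u)\dd\nu+\frac\kappa6\int(u-1)r^2\dd\pi-\frac{W^2}2 .
\end{equation}
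Put $z:=|\nabla v|/\beta$, so that $\int z^2\dd\pi=\int r^2\dd\pi=W^2$. The upper bound in \eqref{e:j2} gives $\frac12\int(z-r)^2\dd\pi\le E/\beta$. Minimizing in $r$ shows that
\[
\frac12(z-r)^2+\frac16(u-1)r^2\ge\frac12\,\frac{u-1}{u+2}\,z^2 .
\]
Therefore
\[
\frac\kappa6\int(u-1)r^2\dd\pi\ge-\frac{\kappa E}\beta+W^2-\frac1{\beta^2}\int\omega P\dd\nu .
\]
By Lemma \ref{l:interp} and the arithmetic-geometric mean inequality,
\[
\frac1{\beta^2}\int\omega P\dd\nu\le N\int\psi(u)\dd\nu+\frac N{2\beta^4}\big(\rho I+(2N+10)D\big).
\]
Inserting the last two estimates in \eqref{e:F1}, we find
\[
0>F\ge\Big(1-\frac\kappa\beta\Big)E+\Big(1-\frac{N\rho}{\beta^2}\Big)\frac{W^2}2-\frac{N(N+5)}{\beta^4}D .
\]
Here $1-\kappa/\beta=(A+1)/\beta$ and $1-N\rho/\beta^2\ge A/\beta$. Using \eqref{e:E} once more,
\[
\frac D\beta\ge\frac{\beta^2(2+1/A)}{N(N+5)}\,AE .
\]
The fraction on the right is at least $1$. Indeed, write $\beta=N(1+s)$ with $s>0$. Then $A<2Ns$ by \eqref{e:A}, and
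\[
\frac{\beta^2}N\Big(2+\frac1A\Big)\ge(1+s)^2\Big(2N+\frac1{2s}\Big)\ge N+2+\frac{9s}2+\frac1{2s}\ge N+5 .
\]
This proves the claim.
\end{proof}

\section{Final remarks and comments}\label{s:final}

\subsection*{The sharp logarithmic Sobolev inequality by transport}
Consider Setting (a) with $\kappa>0$. The proof of Lemma \ref{l:beta} uses $\lambda$ only through the Poincar\'e inequality. It therefore remains valid with $\lambda$ replaced throughout by $\kappa N/(N-1)$, a bound which itself has transport proofs \cite{LV07,C14}. With this value, and since $N\ge2$,
\[
\beta_0=\frac{\kappa(2N+2)}{3(N-1)}\le\frac{\kappa N}{N-1}=\rho .
\]
The choice $\beta=\rho$ and $\mu_0=\mm$ gives
\[
H(\nu)\le\frac{N-1}{2\kappa N}\,I(\nu).
\]
For smooth positive densities, this derivation of the Bakry--\'Emery inequality uses only the optimal map and the Poincar\'e inequality. Neither the heat flow nor Lemma \ref{l:be} enters, and the general case follows by density. This answers the question stated in \cite{C14}.

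\subsection*{What is not covered}
The proof of the two-measure inequality \eqref{e:star} relies on the Alexandrov Hessian, and we have not extended it to $\RCD^*$ spaces. Nothing is claimed for $\kappa<0$. For $N=\infty$ and $\kappa>0$, the Gaussian measure shows that the constant $\kappa$ cannot be improved. Finally, $\kappa+\lambda/N$ is optimal whenever equality holds in the Lichnerowicz inequality, but we do not claim that it is the best function of the three parameters $\kappa$, $N$ and $\lambda$.

\begin{thebibliography}{99}

\bibitem{AGS1} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014), 289--391.

\bibitem{AGS2} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

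\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL} S.~Bobkov, I.~Gentil and M.~Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{BGG} F.~Bolley, I.~Gentil and A.~Guillin, \emph{Dimensional improvements of the logarithmic Sobolev, Talagrand and Brascamp--Lieb inequalities}, Ann. Probab. 46 (2018), 261--301.

\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds}, Geom. Topol. 21 (2017), 603--645.

\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{C02} D.~Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. 161 (2002), 257--269.

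\bibitem{C14} D.~Cordero-Erausquin, \emph{A transport inequality on the sphere obtained by mass transport}, Pacific J. Math. 268 (2014), 23--31.

\bibitem{CMS01} D.~Cordero-Erausquin, R.~J. McCann and M.~Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{CMS06} D.~Cordero-Erausquin, R.~J. McCann and M.~Schmuckenschl\"ager, \emph{Pr\'ekopa--Leindler type inequalities on Riemannian manifolds, Jacobi fields, and optimal transport}, Ann. Fac. Sci. Toulouse Math. 15 (2006), 613--635.

\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem{GLRT} I.~Gentil, C.~L\'eonard, L.~Ripani and L.~Tamanini, \emph{An entropic interpolation proof of the HWI inequality}, arXiv:1807.06893 (2018).

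\bibitem{Ji} S.~Ji, \emph{Bounds for the optimal constant of the Bakry--\'Emery $\Gamma_2$ criterion inequality on $\R\mathrm P^{d-1}$}, arXiv:2408.13954 (2024).

\bibitem{JLZ} R.~Jiang, H.~Li and H.~Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016), 601--627.

\bibitem{LV07} J.~Lott and C.~Villani, \emph{Weak curvature conditions and functional inequalities}, J. Funct. Anal. 245 (2007), 311--333.

\bibitem{LV09} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{OV} F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000), 361--400.

\bibitem{RS} T.~Rajala and K.-T. Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014), 831--846.

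\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005), 923--940.

\bibitem{R} O.~S. Rothaus, \emph{Hypercontractivity and the Bakry--Emery criterion for compact Lie groups}, J. Funct. Anal. 65 (1986), 358--367.

\bibitem{Sa} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{St} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\bibitem{V} C.~Villani, \emph{Optimal transport. Old and new}, Grundlehren Math. Wiss. 338, Springer, 2009.

\end{thebibliography}

\end{document}
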